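\documentclass[notitlepage]{amsart}
\usepackage{geometry,amssymb,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\g}{\mathfrak g}
\newcommand{\W}{\mathcal W_h}
\newcommand{\D}{\mathcal D}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\CT}{C_c^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[Equivariant quantum ergodicity]{Equivariant quantum ergodicity for invariant Schr\"odinger operators without resolution of singularities}
\author{Claude}
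\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equivariant quantum ergodicity theorem of K\"uster and Ramacher for a Schr\"odinger operator on a closed manifold with an isometric action of a compact connected Lie group. Singular orbits are handled by a covering argument, and shrinking spectral windows by a commutator identity. No desingularization or remainder estimate is needed. The proof allows windows of length $h^\beta$ for every $\beta<1$ and character families of every growth rate $\vartheta<1$. For non-invariant observables in a fixed representation of dimension greater than one, the 2015 formulation of the theorem is false in general. We give a counterexample and prove a corrected statement for all observables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
By the theorem of Shnirelman \cite{Sh}, Zelditch \cite{Z87} and Colin de Verdi\`ere \cite{CdV}, ergodicity of a classical flow forces almost all eigenfunctions of its quantization to equidistribute. A continuous symmetry prevents ergodicity, but the flow may become ergodic after symplectic reduction. K\"uster and Ramacher \cite{KR2} proved a quantum ergodicity theorem under this hypothesis, allowing singular orbits, shrinking energy windows and growing families of representations.

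Their proof rests on an equivariant Weyl law with remainder \cite{KR1}. That law requires a functional calculus for $h$-dependent functions, together with Ramacher's analysis of singular oscillatory integrals by resolution of singularities \cite{Ra}. In this article we replace both by elementary arguments, starting only from the standard semiclassical calculus and basic facts on group actions.

\subsection{Problem and setup}
Let a compact connected Lie group $G$ act effectively and isometrically on a closed connected Riemannian manifold $M$ of dimension $n$. Let $H$ be a principal isotropy group and $\kappa=\dim G/H$, and assume $\kappa<n$. For a smooth, real, invariant potential $V$ put
\[
P=-h^2\Delta+V,\qquad p(x,\xi)=|\xi|^2+V(x),\qquad h\in(0,1].
\]
We write $H_p$ for the Hamiltonian vector field of $p$, $\varphi_t$ for its flow, and $\Sigma_s=p^{-1}(s)$.

The group acts on $L^2(M)$ by $L_gu(x)=u(g^{-1}x)$. For an irreducible representation $\pi_\chi$ with character $\chi$ and dimension $d_\chi$, the projection onto the isotypic component $L^2_\chi(M)$ is
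\[
T_\chi=d_\chi\int_G\overline{\chi(g)}\,L_g\,dg,
\]
where $dg$ is the Haar probability measure. Set $m_\chi=[\pi_\chi|_H:1]$. We consider only those $\chi$ that occur in $L^2(M)$, so that $1\le m_\chi\le d_\chi$ by Frobenius reciprocity. Fix an $\mathrm{Ad}$-invariant inner product on the Lie algebra $\g$, with orthonormal basis $X_i$, and define $\lambda_\chi\geq0$ by $-\sum_i d\pi_\chi(X_i)^2=\lambda_\chi^2$. Let $u_j=u_j(h)$ be any orthonormal basis of $L^2(M)$ with $Pu_j=E_ju_j$ and $u_j\in L^2_{\chi_j}(M)$.

On the classical side, let $\J:T^*M\to\g^*$ be the momentum map, $\Omega=\J^{-1}(0)$, and $\Omega_\reg$ the set of points of $\Omega$ whose isotropy group is conjugate to $H$. Fix a regular value $c$ of $p$ for which $\widetilde\Sigma_c=(\Sigma_c\cap\Omega_\reg)/G$ is non-empty. This space carries the reduced flow $\widetilde\varphi_t$ and a Liouville measure $d\widetilde\Sigma_c$. For a continuous function $a$ on $T^*M$ put $\ip{a}_G=\int_G a\circ g\,dg$ and
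\begin{equation}\label{eq:alpha}
\alpha(a):=\fint_{\widetilde\Sigma_c}\ip{a}_G\,d\widetilde\Sigma_c
=\fint_{\Sigma_c\cap\Omega_\reg}a\,\frac{d\mu_c}{\vol_{\mathcal O}}.
\end{equation}
The second expression is the one used in \cite{KR2}. We explain it and prove the equality in Section \ref{sec:red}. The problem is to show that $\alpha$ is the quantum limit of almost all $u_j$ with energy close to $c$ and with $\chi_j$ in a prescribed set.

\subsection{Results}
Following \cite{KR2}, non-empty finite sets $\W$ of characters form a \emph{semiclassical character family} if, for some $\vartheta\ge0$, every differential operator $D$ on $G$ of any order $N\ge 0$ satisfies
\begin{equation}\label{eq:family}
\frac1{\#\W}\sum_{\chi\in\W}\frac{\|D\overline\chi\|_\infty}{m_\chi}\le C_D\,h^{-\vartheta N},\qquad h\in(0,1].
\end{equation}
The least such $\vartheta$ is the \emph{growth rate}. Given $\beta>0$, write
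\[
J^\chi(h)=\{j:\ E_j\in[c,c+h^\beta],\ \chi_j=\chi\},\qquad J(h)=\bigcup_{\chi\in\W}J^\chi(h).
\]
By an \emph{observable} we mean a semiclassical pseudodifferential operator $A\in\Psi^0_h(M)$ with an $h$-independent principal symbol $a$. Its average $A^G=\int_GL_gAL_g^{-1}\,dg$ is an observable with symbol $\ip a_G$.

\begin{result}[\textbf{Equivariant quantum ergodicity}]\label{res:QE}
Let $\widetilde\varphi_t$ be ergodic on $\widetilde\Sigma_c$, let $0<\beta<1$, and let $\W$ have growth rate $\vartheta<1$. Then there are sets $\Lambda(h)\subset J(h)$ with $\#\Lambda(h)/\#J(h)\to1$ such that the following holds for every observable $A$ as $h\to0$.
\begin{enumerate}
\item If $a$ is $G$-invariant, then
\begin{equation}\label{eq:QE}
\max_{j\in\Lambda(h)}\big|\ip{Au_j,u_j}-\alpha(a)\big|\longrightarrow0.
\end{equation}
\item For arbitrary $a$, \eqref{eq:QE} holds with $A^G$ in place of $A$. It holds for $A$ itself if $d_\chi=1$ for all $\chi\in\W$, and in particular if $G$ is a torus.
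\item If $\#\{\chi\in\W:2\le d_\chi\le d\}=o(\#\W)$ for each fixed $d$, then for arbitrary $a$
\begin{equation}\label{eq:weighted}
\max_{j\in\Lambda(h)}\frac{\big|\ip{Au_j,u_j}-\alpha(a)\big|}{\sqrt{d_{\chi_j}m_{\chi_j}}}\longrightarrow0.
\end{equation}
\end{enumerate}
\end{result}

The main theorem of \cite{KR2} (Result 1, or Theorem 4.6, there) asserts \eqref{eq:weighted}, which is weaker than \eqref{eq:QE}, in the smaller range
\[
\beta<\frac1{2\kappa+4},\qquad \vartheta<\frac{1-(2\kappa+4)\beta}{2\kappa+3}.
\]
It does so for all symbols and all families. \emph{In that generality the assertion is false}, as we show in Section \ref{sec:ex}. Result \ref{res:QE} proves it except when $a$ is not invariant and representations of bounded dimension at least two make up a non-negligible part of $\W$. This is exactly the situation of the counterexample, and there part (2) gives a valid replacement.

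We deduce Result \ref{res:QE} from the following statement, which does not assume ergodicity.

\begin{result}[\textbf{Equivariant Weyl law}]\label{res:Weyl}
Let $0<\beta<1$ and let $A$ be an observable. Along any sequence of pairs $(h,\chi)$ with $h\to0$ and $h\lambda_\chi\to0$,
\[
\frac{(2\pi h)^{n-\kappa}}{h^\beta\, d_\chi m_\chi}\sum_{j\in J^\chi(h)}\ip{Au_j,u_j}\longrightarrow\int_{\widetilde\Sigma_c}\ip a_G\,d\widetilde\Sigma_c .
\]
\end{result}

The proof has two steps. We first find the leading term of $\tr(T_\chi A)$ for a fixed symbol. The non-principal orbits do not contribute, because $M/G$ is a Lipschitz image of an $(n-\kappa)$-dimensional ball in which they correspond to a null set. We then commute $e^{itP}$ with the quantization of an invariant function $b$ that satisfies $H_pb=1$ locally. This shows that the normalized trace of $T_\chi Ae^{itP}$ is $O(t^{-2}+h)$, and the window can be shrunk by dominated convergence.

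\subsection{Previously known results}
The closest work is \cite{KR1,KR2}, which has a journal version \cite{KR17}. Our comparisons refer to the preprints of August 2015. We recall, but have not confirmed, that the journal version assumes invariant symbols, and we claim no priority for that restriction. Free actions were studied by Zelditch \cite{Z92} and orbifolds by Kordyukov \cite{Ko}.

For a fixed representation, the leading term in the equivariant Weyl law is due to Donnelly \cite{Do} and Br\"uning--Heintze \cite{BH}. From the latter we take the plan of computing a pointwise limit on the principal orbits and then integrating it. They justify the integration by a uniform estimate over all orbits; see also \cite{LMR}, where such an estimate is proved for foliations by induction on the dimension. Lemma \ref{lem:cover} is an integrated substitute that needs no induction. Lemma \ref{lem:geod} is a form of Kleiner's isotropy lemma \cite{Kl}.

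The principle that the trace of a propagator is small at short non-zero times on a non-critical energy level is classical \cite{Iv,DS}, and commuting with a conjugate operator is the idea of Mourre's method \cite{Mo}. What we use is that the conjugate operator can be chosen $G$-invariant, even over singular orbits. The passage from the Weyl law to quantum ergodicity is the usual variance argument \cite{Sh,Z87,CdV,HMR}, in the form of \cite[Chapter 15]{Zw}.

\subsection{Comments and outlook}
We do not recover the power-saving remainder in the Weyl law of \cite{KR1}, which is of independent interest. It would be worthwhile to see whether a quantitative form of Lemma \ref{lem:cover} yields one.

\section{Background}

\subsection{Symplectic reduction}\label{sec:red}
We use the following standard facts \cite{Br,SL,OR}. The union $M_\reg$ of the principal orbits is open, and $S=M\setminus M_\reg$ has measure zero. The map $M_\reg\to M_\reg/G$ is a fibre bundle and a Riemannian submersion. The fibre of $\Omega$ over $x$ is the annihilator $\Ann T_x(Gx)$, and it lies in $\Omega_\reg$ if $x\in M_\reg$. The set $\Omega_\reg$ is a manifold, and $\Omega_\reg/G$ is a symplectic manifold of dimension $2(n-\kappa)$ whose part over $M_\reg$ is $T^*(M_\reg/G)$. The flow of an invariant Hamiltonian preserves $\Omega_\reg$ and descends to a Hamiltonian flow on $\Omega_\reg/G$.

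Fix an open interval $I\ni c$ of regular values of $p$. If $\eta=(x,\xi)\in\Omega$ and $p(\eta)\in I$, then
\begin{equation}\label{eq:transv}
H_p(\eta)\notin T_\eta(G\eta).
\end{equation}
Indeed, if $\xi\ne0$, then $H_p(\eta)$ projects to a non-zero vector orthogonal to $Gx$. If $\xi=0$, then $H_p(\eta)$ is vertical and non-zero, whereas $G\eta$ lies in the zero section. In particular, $I$ consists of regular values of the reduced Hamiltonian.

Let $\nu$ be the $G$-invariant measure on $\Omega_\reg$ that projects to the symplectic volume of $\Omega_\reg/G$. For $s\in I$, let $\nu_s=\nu/dp$ be the induced measure on $\Sigma_s\cap\Omega_\reg$, so that $d\nu=d\nu_s\,ds$. Then $\nu_c$ is the invariant lift of $d\widetilde\Sigma_c$. Writing $\nu_c(a)=\int a\,d\nu_c$, we have $\alpha(a)=\nu_c(a)/\nu_c(1)$. The mass $\nu_c(1)$ is finite by Lemma \ref{lem:time} below.

In \eqref{eq:alpha}, $d\mu_c$ is the Riemannian volume of $\Omega_\reg$ divided by $dp$, and $\vol_{\mathcal O}$ is the orbit volume, both for the Sasaki metric. This metric is invariant and is compatible with the symplectic form through an almost complex structure $\mathcal I$. Counting dimensions gives $T_\eta\Omega_\reg=\ker d\J_\eta=(\mathcal I\g\eta)^\perp$. The orthogonal complement of $\g\eta$ in this space is $(\g\eta+\mathcal I\g\eta)^\perp$. It is $\mathcal I$-invariant, so its Riemannian and symplectic volumes agree. Hence $d\mu_c/\vol_{\mathcal O}=d\nu_c$, which proves \eqref{eq:alpha}.

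\subsection{Semiclassical analysis}
Fix a quantization $\Op$. We use the following parts of the standard calculus \cite[Chapters 4, 14, 15]{Zw}. The estimates are uniform over bounded families of symbols.

\begin{itemize}
\item[(S1)] The principal symbol respects products, adjoints and diffeomorphisms, and $\frac ih[A,B]$ has symbol $H_ab$. For $A\in\Psi^0_h$ one has $\|A\|\le C\sup|a|+O(h^{1/2})$.
\item[(S2)] For $f\in\CT(\R)$, the operator $f(P)$ lies in $\Psi_h^{-\infty}$ and has symbol $f\circ p$. Also $(1-h^2\Delta)^{-1}\in\Psi_h^{-2}$.
\item[(S3)] (Egorov) For $a\in\CT(T^*M)$ and bounded $t$,
\[
\|e^{itP/h}\Op(a)e^{-itP/h}-\Op(a\circ\varphi_t)\|=O(h).
\]
\item[(S4)] An operator $A\in\Psi_h^k$ with $k<-n$ is of trace class, and its kernel is continuous and satisfies
\[
|K(y,x)|\le C_Nh^{-n}\big(1+d(x,y)/h\big)^{-N}\quad\text{for all }N.
\]
If its symbol $a$ is $h$-independent, then, locally uniformly in $v\in T_xM$,
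\[
h^nK(\exp_x(hv),x)\longrightarrow\check a(x,v):=(2\pi)^{-n}\int_{T^*_xM}e^{i\xi(v)}a(x,\xi)\,d\xi .
\]
\end{itemize}
The two formulas in (S4) are read off from the local expression for the kernel, the first by integration by parts in $\xi$.

\section{Symmetry-reduced classical dynamics}

We identify vectors and covectors by means of the metric.

\begin{lem}\label{lem:geod}
If $\eta=(x,\xi)\in\Omega_\reg$, then the geodesic $\gamma(t)=\exp_x(t\xi)$ lies in $M_\reg$ for all but countably many $t$.
\end{lem}

\begin{proof}
This is clear if $\xi=0$, so let $\xi\neq0$. The group $G_\eta$ is the pointwise stabilizer of $\gamma$. Since $\J$ is conserved, $\gamma$ is orthogonal to every orbit it meets. Fix $t_0$. For $t\ne t_0$ close to $t_0$, the segment of $\gamma$ between these times is the unique shortest path from the orbit $G\gamma(t_0)$ to $\gamma(t)$, by the tubular neighbourhood theorem. It is therefore fixed by $G_{\gamma(t)}$, so $G_{\gamma(t)}=G_\eta$ is principal. Thus the exceptional times have no accumulation point.
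\end{proof}

The geodesic flow preserves $\nu$. By the lemma and Fubini's theorem, the part of $\Omega_\reg$ over $S$ is therefore $\nu$-null. Consequently
\begin{equation}\label{eq:nu}
\nu(a)=\int_{M_\reg}\frac1{\vol(Gx)}\int_{\Ann T_x(Gx)}a(x,\xi)\,d\xi\,dx .
\end{equation}

The next lemma is the only estimate we need near the non-principal orbits. Write $|\cdot|$ for Haar or Lebesgue measure, and set
\[
q_r(x)=\big|\{g\in G:\ d(gx,x)\le r\}\big|,\qquad S_\eps=\{x\in M:\ d(x,S)\le\eps\}.
\]

\begin{lem}\label{lem:cover}
One has $\int_Mq_r\,dx\le Cr^\kappa$ for all $r>0$, and
\[
\rho(\eps):=\limsup_{r\to0}\ r^{-\kappa}\int_{S_\eps}q_r\,dx\longrightarrow0\qquad\text{as }\eps\to0.
\]
\end{lem}

\begin{proof}
Let $B(y,r)$ be a closed metric ball, and suppose that $kx\in B(y,r)$ for some $k\in G$. Then $d(gx,x)\le r$ implies $kgx\in B(y,2r)$, so $q_r(x)\le|\{g:gx\in B(y,2r)\}|$. By Fubini's theorem,
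\begin{equation}\label{eq:tube}
\int_{G\cdot B(y,r)}q_r\,dx\le\vol B(y,2r)\le Cr^n .
\end{equation}

Fix $x_0\in M_\reg$, and let $\D$ be the closed ball of radius $\operatorname{diam}M$ in the $(n-\kappa)$-dimensional space $T_{x_0}(Gx_0)^\perp$. Every orbit meets $\exp_{x_0}\D$, because a shortest path to it from $Gx_0$ starts orthogonally and can be translated to start at $x_0$. A closed invariant set $E\subset M$ thus equals $G\cdot\exp_{x_0}\D_E$, where $\D_E=\D\cap\exp_{x_0}^{-1}(E)$ is compact.

For $r\le1$, cover $\D_E$ by the cubes of a grid of mesh $r/L$ that meet it. Here $L$ is a constant so large that $\exp_{x_0}$ maps each such cube into a ball of radius $r$. The number of cubes is $O(r^{\kappa-n})$, and as $r\to0$ it equals $(L/r)^{n-\kappa}(|\D_E|+o(1))$. Apply \eqref{eq:tube} to each cube. For $E=M$ this gives the first claim, which is trivial for $r>1$. For $E=S_\eps$ it gives $\rho(\eps)\le C|\D_{S_\eps}|$.

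As $\eps\to0$, the sets $\D_{S_\eps}$ decrease to $\D_S$. By Lemma \ref{lem:geod}, $\D_S$ meets each ray from the origin in a countable set, so $|\D_S|=0$.
\end{proof}

On $M_\reg$, the function $r^{-\kappa}q_r(x)$ tends to a positive constant times $1/\vol(Gx)$ as $r\to0$. Fatou's lemma shows that $1/\vol(Gx)$ is integrable. By \eqref{eq:nu}, $\nu$ is finite on compact subsets of $T^*M$.

\begin{lem}\label{lem:time}
Let $\eta\in\Omega$ with $p(\eta)\in I$. Then there is a real invariant function $b\in\CT(T^*M)$ with $H_pb=1$ near $G\eta$. Moreover, for every continuous function $a$, the map $s\mapsto\nu_s(a)$ is finite and continuous on $I$.
\end{lem}

\begin{proof}
Let $f$ be the squared distance to $G\eta$ in the Sasaki metric. Near $G\eta$ it is smooth and invariant. On $G\eta$ we have $H_pf=0$, and $H_p^2f>0$ by \eqref{eq:transv}. By the implicit function theorem, each $\zeta$ near $G\eta$ determines a unique small number $b(\zeta)$ with
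\[
(H_pf)(\varphi_{-b(\zeta)}\zeta)=0,
\]
and $b$ is smooth. Uniqueness implies that $b$ is invariant and that $b\circ\varphi_t=b+t$ for small $t$. Multiplying by an invariant cutoff proves the first claim.

For the second claim, a partition of unity allows us to assume that $a$ is supported in a small neighbourhood of such a point $\eta$. The flow $\Phi_r$ of $H_b$ preserves $\nu$, and $p\circ\Phi_r=p-r$ near $G\eta$ for small $r$. Hence
\[
\nu_s(a)=\nu_{s'}(a\circ\Phi_{s'-s})\qquad\text{for $s,s'$ close to $p(\eta)$.}
\]
The measure $\nu_{s'}$ is finite for almost every $s'$. Fix such an $s'$ and apply dominated convergence.
\end{proof}

\section{The equivariant Weyl law}

For an operator $A$ of trace class define
\[
\tau(A)=\frac{(2\pi h)^{n-\kappa}}{d_\chi m_\chi}\,\tr(T_\chi A).
\]
In this section all constants are independent of $h$ and $\chi$, and limits are taken along a sequence with $h\to0$ and $h\lambda_\chi\to0$.

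\begin{prop}[\textbf{Leading term}]\label{prop:lead}
For $A\in\Psi_h^{-\infty}(M)$ and every bounded operator $Y$,
\begin{equation}\label{eq:bound}
|\tau(AY)|\le C_A\|Y\|,
\end{equation}
uniformly for $A$ in a bounded family. If the symbol $a$ of $A$ is $h$-independent, then $\tau(A)\to\nu(a)$.
\end{prop}

\begin{proof}
Let first $A\in\Psi^k_h$ with $k<-n$, and let $K$ be its kernel. Then
\[
\tr(T_\chi A)=d_\chi\int_M\int_G\chi(g)K(gx,x)\,dg\,dx .
\]
For $x\in M_\reg$, let $\Pi_x=\int_{G_x}\pi_\chi(g)\,dg$ be the projection onto the $G_x$-fixed vectors, which has rank $m_\chi$. Put $\phi_x(g)=m_\chi^{-1}\tr(\pi_\chi(g)\Pi_x)$. This function depends only on $gx$. Since $\|d\pi_\chi(X)\|\le\lambda_\chi|X|$, it satisfies
\begin{equation}\label{eq:phi}
|\phi_x|\le1,\qquad|\phi_x(\exp X)-1|\le\lambda_\chi|X|\quad(X\in\g).
\end{equation}
Averaging the inner integral over right translations by $G_x$, we obtain
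\[
\tau(A)=\int_{M_\reg}F_h\,dx,\qquad F_h(x)=(2\pi h)^{n-\kappa}\int_G\phi_x(g)K(gx,x)\,dg .
\]
By (S4) with $N=\kappa+1$,
\begin{equation}\label{eq:dom}
|F_h(x)|\le Ch^{-\kappa}\int_G\Big(1+\frac{d(gx,x)}h\Big)^{-\kappa-1}dg
=C'\int_0^\infty\frac{q_{ht}(x)}{(ht)^\kappa}\,\frac{t^\kappa\,dt}{(1+t)^{\kappa+2}} .
\end{equation}
Lemma \ref{lem:cover} now gives $\tau(A)=O(1)$. This applies to $Q=(1-h^2\Delta)^{-n}$. Since $T_\chi Q\ge0$, for $A\in\Psi_h^{-\infty}$ we get $|\tau(AY)|\le\tau(Q)\|Q^{-1}A\|\|Y\|$, which proves \eqref{eq:bound}.

Now let $A\in\Psi_h^{-\infty}$ have an $h$-independent symbol, and fix $x\in M_\reg$. Write $F_h(x)$ as an integral over the submanifold $Gx$, and rescale by $h$ in normal coordinates of $Gx$ at $x$. For a fixed value of the rescaled variable, $\phi_x\to1$ by \eqref{eq:phi}, because $h\lambda_\chi\to0$. The bound in (S4) dominates the rescaled integrand and makes the rest of the orbit negligible. Therefore
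\[
F_h(x)\longrightarrow F(x):=\frac{(2\pi)^{n-\kappa}}{\vol(Gx)}\int_{T_x(Gx)}\check a(x,v)\,dv
=\frac1{\vol(Gx)}\int_{\Ann T_x(Gx)}a(x,\xi)\,d\xi ,
\]
the last step being Fourier inversion.

The set $M\setminus S_\eps$ is relatively compact in $M_\reg$, where the orbits are the fibres of a smooth bundle. Hence $q_r\le C_\eps r^\kappa$ on this set, so $F_h$ is bounded there by \eqref{eq:dom} and converges to $F$ in $L^1(M\setminus S_\eps)$. On the other hand, \eqref{eq:dom} and Lemma \ref{lem:cover} give $\limsup\int_{S_\eps}|F_h|\le C\rho(\eps)$, and by Fatou's lemma $\int_{S_\eps}|F|$ obeys the same bound. Letting $\eps\to0$ yields $\tau(A)\to\int F\,dx$, which is $\nu(a)$ by \eqref{eq:nu}.
\end{proof}

Set $U_t=e^{itP}$. Note that there is no factor $1/h$ in the exponent.

\begin{prop}[\textbf{Decay}]\label{prop:decay}
Let $A\in\Psi_h^{-\infty}(M)$ have an $h$-independent symbol $a\in\CT(p^{-1}(I))$. Then there are $C,\eps>0$ such that
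\[
|\tau(AU_t)|\le\frac C{1+t^2}+Ch\qquad\text{whenever }h|t|\le\eps\text{ and }h\lambda_\chi\le\eps .
\]
\end{prop}

\begin{proof}
By \eqref{eq:bound}, changing $A$ by an element of $h\Psi_h^{-\infty}$ changes $\tau(AU_t)$ by $O(h)$, uniformly in $t$. Using a partition of unity, we may thus assume that $a$ is supported in a small neighbourhood of a point $\eta\in p^{-1}(I)$.

Suppose that $\eta\notin\Omega$. Let $\mathcal C=-h^2\sum_i\widetilde X_i^2$, where $\widetilde X_i$ is the vector field on $M$ generated by $X_i$. Its symbol is $|\J|^2$, and $T_\chi(\mathcal C-z)=0$ for $z=h^2\lambda_\chi^2$. For small $z$, the function $|\J|^2-z$ is bounded away from zero on $\supp a$. Hence
\[
A=(\mathcal C-z)\Op\Big(\frac a{|\J|^2-z}\Big)+hR_z,
\]
with $R_z$ bounded in $\Psi_h^{-\infty}$, and so $\tau(AU_t)=O(h)$.

Suppose that $\eta\in\Omega$, and take $b$ from Lemma \ref{lem:time}. We may assume that $(H_pb)\circ\varphi_r=1$ on $\supp a$ for $|r|\le\eps$. Let $B=\Op(b)^G$ and $Z=\frac ih[P,B]$, which have symbols $b$ and $H_pb$. Differentiating $U_sBU_{-s}$ in $s$ gives
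\[
U_tB-BU_t=h\int_0^tU_sZU_{-s}\,ds\;U_t .
\]
Since $B$ commutes with $T_\chi$, we have $\tau(BAU_t)=\tau(AU_tB)$. With $A'=h^{-1}[B,A]$ it follows that
\[
\tau(A'U_t)=\int_0^t\tau(A\,U_sZU_{-s}\,U_t)\,ds .
\]
By (S3), $U_sZU_{-s}=\Op((H_pb)\circ\varphi_{hs})+O(h)$ in norm for $h|s|\le\eps$. The symbol on the right equals $1$ on $\supp a$. By (S1) and \eqref{eq:bound}, the integrand is therefore $\tau(AU_t)+O(h)$, and we obtain
\[
\tau(AU_t)=t^{-1}\tau(A'U_t)+O(h),\qquad 0<|t|\le\eps/h .
\]
The operator $A'$ lies in $\Psi_h^{-\infty}$, and its symbol $-iH_ba$ is $h$-independent and supported in $\supp a$. So the same identity holds for $A'$. For $1\le|t|\le\eps/h$ this gives
\[
\tau(AU_t)=t^{-2}\tau(A''U_t)+O(h),\qquad A''=h^{-1}[B,A'].
\]
Now apply \eqref{eq:bound}, which also covers $|t|\le1$.
\end{proof}

From now on fix a real function $\psi\in\CT(I)$ that equals $1$ near $c$.

\begin{proof}[Proof of Result \ref{res:Weyl}]
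Put $\delta=h^\beta$. For $f\in\CT(\R)$ write $f_\delta=\delta^{-1}f((P-c)/\delta)$ and $\hat f(t)=\int e^{-its}f(s)\,ds$. For small $h$ we have $f_\delta=\psi(P)f_\delta$, and hence
\begin{equation}\label{eq:fourier}
\tau(Af_\delta)=\frac1{2\pi}\int_\R\hat f(\delta t)\,e^{-itc}\,\theta_h(t)\,dt,\qquad\theta_h(t):=\tau(A\psi(P)U_t).
\end{equation}
For fixed $t$, the operator $\psi(P)U_t$ is covered by (S2), so Proposition \ref{prop:lead} gives
\[
\theta_h(t)\longrightarrow\theta(t):=\int_Ie^{its}\psi(s)\,\nu_s(a)\,ds .
\]
We split the integral \eqref{eq:fourier} into three ranges and apply Proposition \ref{prop:decay} to $A\psi(P)$.
\begin{itemize}
\item For $|t|\le h^{-1/2}$ we have $|\theta_h(t)|\le C(1+t^2)^{-1}$. Thus $\theta$ is integrable, and dominated convergence applies.
\item For $h^{-1/2}\le|t|\le\eps/h$ we have $|\theta_h|\le Ch$, so the contribution is $O(h/\delta)$.
\item For $|t|\ge\eps/h$ we have $|\theta_h|\le C$ by \eqref{eq:bound}. As $\hat f$ decays rapidly, the contribution is $O(\delta^{-1}(h/\delta)^N)$ for every $N$.
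\end{itemize}
The last two contributions tend to zero because $\beta<1$. Since $\psi(s)\nu_s(a)$ is continuous by Lemma \ref{lem:time}, Fourier inversion yields
\begin{equation}\label{eq:smooth}
\tau(Af_\delta)\longrightarrow\frac{\hat f(0)}{2\pi}\int_\R e^{-itc}\theta(t)\,dt=\nu_c(a)\int_\R f .
\end{equation}
Finally, choose $f^-\le\mathbf 1_{[0,1]}\le f^+$ in $\CT(\R)$. The expression in Result \ref{res:Weyl} differs from $\tau(Af^-_\delta)$ by at most $\|A\|\,\tau(f^+_\delta-f^-_\delta)$. By \eqref{eq:smooth} for the identity operator, $\tau(f^+_\delta-f^-_\delta)$ tends to $\nu_c(1)\int(f^+-f^-)$. This can be made arbitrarily small, and the result follows.
\end{proof}

\section{Equivariant quantum ergodicity}

Assume the hypotheses of Result \ref{res:QE}. We first check that Result \ref{res:Weyl} applies to all characters in the family.

\begin{lem}\label{lem:family}
The numbers $L_h=\max_{\chi\in\W}\lambda_\chi$ satisfy $hL_h\to0$.
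\end{lem}

\begin{proof}
In \eqref{eq:family}, let $D$ be the $N$-th power of the bi-invariant Laplacian of $G$. Then $\|D\overline\chi\|_\infty=\lambda_\chi^{2N}d_\chi\ge\lambda_\chi^{2N}m_\chi$, so $L_h^{2N}\le C_N\,\#\W\,h^{-2N\vartheta}$. The ordinary Weyl law on $G$ gives $\#\W\le C(1+L_h)^{\dim G}$. For $2N>\dim G$ it follows that
\[
L_h\le C'_Nh^{-2N\vartheta/(2N-\dim G)} .
\]
Since $\vartheta<1$, the right-hand side is $o(h^{-1})$ if $N$ is large.
\end{proof}

Thus Result \ref{res:Weyl} holds along every sequence with $\chi\in\W$, that is, uniformly in $\chi\in\W$. Taking $A=1$ shows that $J(h)\neq\emptyset$ for small $h$. Summing over $\chi$ and dividing by $\#J(h)$, we get for every observable
\begin{equation}\label{eq:mean}
\frac1{\#J(h)}\sum_{j\in J(h)}\ip{Au_j,u_j}\longrightarrow\alpha(a).
\end{equation}

\begin{thm}[\textbf{Integrated equivariant quantum ergodicity}]\label{thm:var}
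If $A$ is an observable with invariant symbol $a$, then
\[
\frac1{\#J(h)}\sum_{j\in J(h)}\big|\ip{Au_j,u_j}-\alpha(a)\big|^2\longrightarrow0 .
\]
\end{thm}

\begin{proof}
Put $w=(a-\alpha(a))\,\psi\circ p$ and $w_T=\frac1T\int_0^Tw\circ\varphi_t\,dt$. For small $h$ and $j\in J(h)$ we have $\psi(P)u_j=u_j$. Conjugation by $e^{itP/h}$ does not change expectation values in $u_j$. Hence (S2) and (S3) give
\[
\ip{Au_j,u_j}-\alpha(a)=\ip{\Op(w)u_j,u_j}+O(h)=\ip{\Op(w_T)u_j,u_j}+O_T(h).
\]
Use $|\ip{\Op(w_T)u_j,u_j}|^2\le\ip{\Op(w_T)^*\Op(w_T)u_j,u_j}$ and \eqref{eq:mean}. The upper limit of the expression in the theorem is then at most $\alpha(|w_T|^2)$, for every $T$.

Because $w$ is invariant, it descends to a function of mean zero on $\widetilde\Sigma_c$, and $w_T$ descends to its time average under $\widetilde\varphi_t$. Von Neumann's mean ergodic theorem gives $\alpha(|w_T|^2)\to0$ as $T\to\infty$.
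\end{proof}

\begin{proof}[Proof of Result \ref{res:QE}]
(1) Choose invariant functions $a_1,a_2,\ldots\in\CT(T^*M)$ that are dense, in the supremum norm, among all such functions. Define
\[
e_j=\sum_{k\ge1}2^{-k}\min\big\{1,\,|\ip{\Op(a_k)u_j,u_j}-\alpha(a_k)|\big\},\qquad r(h)=\frac1{\#J(h)}\sum_{j\in J(h)}e_j .
\]
Theorem \ref{thm:var} and the Cauchy--Schwarz inequality give $r(h)\to0$. By Markov's inequality, the set
\[
\Lambda(h)=\{j\in J(h):\ e_j\le r(h)^{1/2}\}
\]
has at least $(1-r(h)^{1/2})\,\#J(h)$ elements, and \eqref{eq:QE} holds for each $\Op(a_k)$. For a general $A$ with invariant symbol, we may replace $A$ by $A\psi(P)$. By (S1), the upper limit in \eqref{eq:QE} is then at most $C\sup|a\,\psi\circ p-a_k|$ for every $k$, so it is zero.

(2) Apply (1) to $A^G$, noting that $\alpha(\ip a_G)=\alpha(a)$. If $d_{\chi_j}=1$, then each $L_g$ multiplies $u_j$ by a scalar of modulus one, so $\ip{A^Gu_j,u_j}=\ip{Au_j,u_j}$.

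(3) By Result \ref{res:Weyl}, $\#J^\chi(h)$ is comparable to $h^{\beta+\kappa-n}d_\chi m_\chi$, uniformly in $\chi\in\W$. Since $1\le d_\chi m_\chi\le d_\chi^2$, the hypothesis implies that the indices with $2\le d_{\chi_j}\le d$ have density zero in $J(h)$ for each fixed $d$. This remains true for $d=d(h)\to\infty$ sufficiently slowly. Remove these indices from $\Lambda(h)$. For the remaining ones, either $d_{\chi_j}=1$ and the argument for (2) applies, or the quotient in \eqref{eq:weighted} is $O(d(h)^{-1/2})$.
\end{proof}

\begin{rem}
The invariance of $a$ enters only through the mean ergodic theorem. If $\varphi_t$ itself is ergodic on $(\Sigma_c\cap\Omega_\reg,\nu_c)$, the same proof gives \eqref{eq:QE} for all observables and all families of growth rate less than one. For vector bundles, the ergodicity of frame flows plays a similar role \cite{JS}.
\end{rem}

\section{A counterexample for non-invariant observables}\label{sec:ex}

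Let $Y$ be a closed hyperbolic surface, and let $G=\mathrm{SU}(2)$ act linearly on the second factor of
\[
M=Y\times S^3,\qquad S^3=\{(z_1,z_2)\in\mathbb C^2:\ |z_1|^2+|z_2|^2=1\}.
\]
Take the product metric, $V=0$ and $c=1$. The action is free, and the reduced flow is the geodesic flow on $\widetilde\Sigma_1=S^*Y$, which is ergodic \cite{Ho}. Let $\W=\{\chi\}$, where $\chi$ is the standard representation. This family has growth rate $0$, and $d_\chi=m_\chi=2$. All hypotheses of \cite[Result 1]{KR2} thus hold for $0<\beta<1/10$.

\begin{prop}
In this situation there are an eigenbasis and an observable for which the quotient in \eqref{eq:weighted} equals $1/6$ for every $j\in J(h)$.
\end{prop}

\begin{proof}
The $\chi$-isotypic component of $L^2(S^3)$ is spanned by the mutually orthogonal spherical harmonics $z_1,z_2,\bar z_1,\bar z_2$. Their normalized products with an orthonormal eigenbasis of $Y$ form an eigenbasis of $L^2_\chi(M)$. Let $A$ be multiplication by $a=|z_1|^2-|z_2|^2$. Then $\ip a_G=0$, so $\alpha(a)=0$. Since $|z_1|^2$ is uniformly distributed on $[0,1]$, each of these eigenfunctions satisfies
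\[
\ip{Au_j,u_j}=\pm\int_0^1(2s-1)\,2s\,ds=\pm\frac13 .
\]
Dividing by $\sqrt{d_\chi m_\chi}=2$ proves the claim.
\end{proof}

As $J(h)\ne\emptyset$ for small $h$, no choice of $\Lambda(h)$ of density one satisfies \eqref{eq:weighted}. The step that fails is in the proof of \cite[Theorem 4.1]{KR2}. In our notation, the Weyl law produces the integral of $\ip{|w_T|^2}_G$, and this is replaced there by the integral of $|\ip{w_T}_G|^2$. The two agree for invariant symbols. In the example, the first is positive and independent of $T$, while the second is zero.

\end{document}
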